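\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pardeg}{pardeg}

\begin{document}

\baselineskip=16pt

\title[Tangent bundles of parabolic moduli spaces]{Stability of tangent bundles of Fano moduli spaces of parabolic bundles}
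\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14J45, 14J60}


\begin{abstract}
Let $X$ be a smooth complex projective curve of any genus with at least two marked points, and let $\Mbar$ be the moduli space of semistable parabolic bundles on $X$ of rank $r\ge2$ with fixed determinant, complete flags and equally spaced weights. When its dimension is at least two, $\Mbar$ is a Fano variety, whose class group can have arbitrarily large rank. We prove that its tangent sheaf is stable for the anticanonical polarization, with exactly one exception: rank two on an elliptic curve with two marked points. Outside this case we prove also that every bundle associated with the tangent bundle by an irreducible representation is stable, and that the canonical extension of the tangent bundle is stable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge0$ with distinct marked points $p_1,\dots,p_m$. For $r\ge2$, consider vector bundles of rank $r$ and fixed determinant on $X$, equipped at each $p_a$ with a complete flag and the weights $0,\frac1r,\dots,\frac{r-1}r$. We write $\Mbar$ for the moduli space of semistable parabolic bundles of this type and $M\subset\Mbar$ for the stable locus. When non-empty, $M$ is smooth of dimension
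$$
N=(r^2-1)(g-1)+m\binom r2 .
$$
These are the weights for which the natural polarization is anticanonical (see \cite{MY}). We ask whether the tangent sheaf of the Fano variety $\Mbar$ is stable.

Stability of the tangent bundle has long been studied for Fano varieties, partly because polystability is necessary for the existence of a K\"ahler--Einstein metric. The question was settled for surfaces in \cite{Fa} and for smooth threefolds in \cite{St}; unstable examples occur in both dimensions. Stability was conjectured for Picard number one and proved in low dimensions (see \cite{Hw1}), but it fails there too in general \cite{Ka}. For moduli spaces of bundles without marked points, Hwang \cite{Hw2} proved stability in rank two and odd degree; for later work on these spaces, see \cite{Iy}, \cite{WW} and \cite{Ks}.

With marked points the class group has rank $1+m(r-1)$ apart from a few small cases, and there are many rational fibrations whose relative tangent sheaves might destabilize. For $g=0$, $r=2$ and $m=2k+1$, the space $\Mbar$ is the variety of $(k-2)$-planes in a smooth intersection of two quadrics in $\PP^{2k}$ \cite{Ca}; the first of these is the quartic del Pezzo surface. We know of no earlier stability result for $T_M$ in the presence of marked points, beyond low-dimensional cases such as those covered by \cite{Fa} and \cite{St}.

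In this paper we answer the question for all $m\ge2$. Our hypothesis is
\begin{equation}\label{hyp}
m\ge2\qquad\text{and}\qquad (r-1)(2g-2+m)\ge3 .
\end{equation}
For $m\ge2$, the second inequality says precisely that $N\ge2$ and $(g,m,r)\ne(1,2,2)$. In the excluded case $\Mbar\cong\PP^1\times\PP^1$ (see \cite{FV}), and the tangent bundle is not stable. In section \ref{sec3} we prove

\medskip
\noindent{\bf Theorem \ref{thm1}.}
{\em Let $X$ be any smooth connected complex projective curve of genus $g\ge0$ with $m$ marked points, let $r\ge2$, and assume \eqref{hyp}. Then $T_M$ is stable with respect to the anticanonical polarization of $\Mbar$.}
\medskip

Section \ref{sec4} shows that the holonomy of $T_M$, in the sense of \cite{BK}, is as large as possible. This gives

\medskip
\noindent{\bf Theorem \ref{thm2}.}
{\em Assume \eqref{hyp}. For every irreducible representation of ${\rm GL}(N)$, the vector bundle associated with $T_M$ is stable. In particular this holds for $\Omega^k_M$ $(1\le k\le N)$ and for all symmetric powers of $T_M$.}
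\medskip

A second necessary condition for a K\"ahler--Einstein metric, due to Tian \cite{Ti}, is the semistability of the canonical extension, that is, the extension of $T_M$ by $\cO_M$ with class $c_1(M)$. In section \ref{sec5} we prove

\medskip
\noindent{\bf Theorem \ref{thm3}.}
{\em Assume \eqref{hyp}. Then the canonical extension of $T_M$ is stable.}
\medskip

A Miyaoka--Yau inequality follows (Corollary \ref{corMY}). We do not prove that $\Mbar$ is K\"ahler--Einstein, and the method says nothing when $m\le1$.

The proofs use Hecke transformations at the marked points in two ways. They give $mr$ covering families of conics on $M$, and they give automorphisms of $\Mbar$ which permute these families. A canonical destabilizing subsheaf has to be tangent to one family, hence to all of them, and this turns out to be impossible. The technique of restricting a subsheaf to a Hecke family, where its degree forces it to contain a distinguished line subbundle, is found in \cite{Hw2} and \cite[\S3]{BBN}. The use of the integrability of a destabilizing subsheaf of a tangent bundle is also standard (see \cite{Hw1} and \cite{KST}). For the automorphisms, see \cite{AG}.

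\medskip
\noindent{\bf Notation.} We work over $\mathbb C$ and assume \eqref{hyp} from now on. The indices $a,b$ run over $1,\dots,m$. For a morphism from a curve $C$ to $M$ and a bundle $\cV$ on $M$, we denote the pullback by $\cV|_C$. We write $K$ for the canonical bundle of $M$.

\section{The moduli space and its Hecke conics}\label{sec2}

We take the determinant to be trivial; by Remark \ref{remdet} this loses nothing. Let $\cB$ be the stack of rank $r$ bundles $E$ on $X$ with a trivialization of $\det E$ and a complete flag in each fibre $E_{p_a}$. It is a flag bundle over the stack of ${\rm SL}(r)$-bundles, so it is smooth and irreducible of dimension $N$.

Let $t_a$ be a local parameter at $p_a$. The flag at $p_a$ is equivalent to a chain of $\cO_{X,p_a}$-lattices
$$
\cdots\supset E^a_{-1}\supset E^a_0\supset E^a_1\supset\cdots,\qquad E^a_{j+r}=t_aE^a_j,
$$
in the generic fibre $E_\eta$, where $E^a_0$ is the stalk of $E$ and each $E^a_j/E^a_{j+1}$ has length one. These quotients define line bundles $Q_{a,j}$ on $\cB$, which up to isomorphism depend only on $j$ modulo $r$.

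For a subbundle $F\subset E$ of rank $k$, let $I_a(F)$ be the set of $j\in\{0,\dots,r-1\}$ with $F_\eta\cap E^a_j\ne F_\eta\cap E^a_{j+1}$. It has $k$ elements. Put
$$
\pardeg F=\deg F+\sum_a\sum_{j\in I_a(F)}\frac jr
$$
and
\begin{equation}\label{es}
s(F)=k\pardeg E-r\pardeg F=\frac{km(r-1)}2-r\deg F-\sum_a\sum_{j\in I_a(F)}j .
\end{equation}
The parabolic bundle is stable (semistable) if $s(F)>0$ ($s(F)\ge0$) whenever $0<k<r$. The space $\Mbar$ is a normal projective variety, obtained as a good quotient of a smooth irreducible atlas of the semistable locus (see \cite{MS} and \cite{Yo}). The stable locus $\cB^s$ is a $\mu_r$-gerbe over $M$. In particular its tangent bundle is the pullback of $T_M$, and $\Pic M\to\Pic\cB^s$ is injective.

\begin{lemma}\label{lemcodim}
The complements $\cB\setminus\cB^s$ and $\Mbar\setminus M$ have codimension at least $\frac12(r-1)(2g-2+m)$, hence at least $2$.
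\end{lemma}

\begin{proof}
Fix $k$, $e=\deg F$ and the sets $I_a=I_a(F)$. The stack of pairs $F\subset E$, without flags, has dimension
$$
(r^2-1)(g-1)+\chi(F^*\otimes E/F)=(r^2-1)(g-1)-re-k(r-k)(g-1).
$$
The flags in $E_{p_a}$ which give the set $I_a$ form a locus of codimension $\sum_{j\in I_a}j-\binom k2$. By \eqref{es}, the parabolic bundles which have such a subbundle therefore have codimension at least
$$
re+k(r-k)(g-1)+\sum_a\sum_{j\in I_a}j-m\binom k2=\frac{k(r-k)(2g-2+m)}2-s(F)
$$
in $\cB$. Taking the union over the countably many types with $s(F)\le0$ proves the first assertion. The second follows because no fibre of the quotient map onto $\Mbar$ has smaller dimension than the general one.
\end{proof}

Thus $M\ne\emptyset$, $H^0(M,\cO_M)=\mathbb C$, and we have inclusions
$$
\Pic\Mbar\subset\Pic M\subset\Pic\cB^s=\Pic\cB .
$$

For $j\in\mathbb Z/r$, let
$$
q_{a,j}:\cB\longrightarrow\cB_{a,j}
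$$
be the morphism which forgets the lattices $E^a_i$ with $i\equiv j$. It retains the other lattices, and the bundle with its trivialized determinant away from the marked points. It is a $\PP^1$-bundle, whose fibre parametrizes the lines in $E^a_{j-1}/E^a_{j+1}$. For $j\ne0$ one subspace of a flag varies along the fibre, while for $j=0$ the bundle $E$ varies by Hecke transformations.

\begin{definition}
A {\em conic of type $(a,j)$} is a fibre of $q_{a,j}$ contained in $\cB^s$, together with its morphism to $M$. For $L\in\Pic\cB$, we write $d_{a,j}(L)$ for the degree of $L$ on a fibre of $q_{a,j}$. For a torsion-free sheaf $\cF$ on $M$, we put $d_{a,j}(\cF)=d_{a,j}(\det\cF)$.
\end{definition}

A closed substack of codimension at least $2$ in $\cB$ misses the general fibre of $q_{a,j}$. Hence, by Lemma \ref{lemcodim}, the conics of each type cover a dense open subset of $M$, and a general one avoids any given closed subset of codimension at least $2$.

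\begin{lemma}\label{lemsplit}
On every conic $C$ there is an exact sequence
\begin{equation}\label{esplit}
0\longrightarrow T_C\cong\cO_C(2)\longrightarrow T_M|_C\longrightarrow\cO_C^{\oplus(N-1)}\longrightarrow0 .
\end{equation}
In particular $d_{a,j}(K^{-1})=2$ for all $a,j$.
\end{lemma}

\begin{proof}
The automorphism group of the point $q_{a,j}(C)$ is a linear algebraic group which acts on $C\cong\PP^1$ with finite stabilizers. Any action of $\mathbb G_a$ or $\mathbb G_m$ on $\PP^1$ has a fixed point, so this group is finite. Near $C$, therefore, $q_{a,j}$ is a smooth morphism of Deligne--Mumford stacks, and \eqref{esplit} is the restriction of its relative tangent sequence.
\end{proof}

We denote by $\cD_{a,j}\subset T_M$ the saturated subsheaf of rank one which is tangent to the conics of type $(a,j)$.

\begin{lemma}\label{lempic}
Let $L\in\Pic\cB$.
\begin{itemize}
\item[(i)] The integer $\ell(L)=\sum_{j\in\mathbb Z/r}d_{a,j}(L)$ does not depend on $a$.
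\item[(ii)] If $d_{a,j}(L)=0$ for all $a$ and $j$, then $L$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{LS}, the group $\Pic\cB$ is generated by the $Q_{a,j}$ and the determinant bundle $\cL=\det R\Gamma(X,E)^{-1}$. On a fibre of $q_{a,j}$ we have
\begin{equation}\label{edeg}
Q_{a,j}\cong\cO(-1),\qquad Q_{a,j-1}\cong\cO(1),
\end{equation}
and the other $Q_{b,i}$ are trivial. The bundle $\cL$ is trivial on this fibre if $j\ne0$. If $j=0$, then $E$ is an extension of $Q_{a,0}$ by a constant bundle, so $\cL$ has degree $1$. It follows that, for
$$
L=\cL^{\ell}\otimes\bigotimes_{a,j}Q_{a,j}^{\,n_{a,j}},
$$
the sum in (i) equals $\ell$. If all the degrees vanish, then $\ell=0$ and $n_{a,j-1}=n_{a,j}$ for all $a,j$. Since $\bigotimes_jQ_{a,j}=\det E_{p_a}$ is trivial, so is $L$.
\end{proof}

We next describe the automorphisms. Renumber the chain at $p_a$, so that $E^a_{j+1}$ becomes the $j$-th lattice. The new bundle has determinant $\cO_X(-p_a)$. The parabolic degree of each subbundle $F$ drops by $(\rk F)/r$. Indeed every non-zero weight of $F$ at $p_a$ drops by $1/r$, while a zero weight is replaced by $(r-1)/r$ and lowers $\deg F$ by one. So $s(F)$ is unchanged.

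\begin{remark}\label{remdet}
By repeating this operation or its inverse, and then tensoring by a line bundle of degree zero, one identifies the moduli spaces for any two determinants.
\end{remark}

For $a\ne b$, renumber in this way at $p_a$ and in the opposite direction at $p_b$, and tensor by a fixed $r$-th root of $\cO_X(p_a-p_b)$. This defines an automorphism $\sigma_{ab}$ of $\cB$ which preserves stability and semistability, and hence acts on $M$ and $\Mbar$. It changes the types of conics by
\begin{equation}\label{etypes}
(a,j)\longmapsto(a,j-1),\qquad(b,j)\longmapsto(b,j+1),
\end{equation}
and preserves the types at all other marked points. Let $\Gamma$ be the group generated by the $\sigma_{ab}$.

\begin{proposition}\label{propinv}
If $L\in\Pic M$ is $\Gamma$-invariant, then all the $d_{a,j}(L)$ are equal to one integer $\delta$, and $L^2\cong K^{-\delta}$. Moreover a positive power of $K^{-1}$ extends to an ample line bundle on $\Mbar$.
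\end{proposition}

\begin{proof}
Since $m\ge2$, it follows from \eqref{etypes} that $d_{a,j}(L)$ is independent of $j$. It equals $\ell(L)/r$, so it is also independent of $a$. Lemmas \ref{lemsplit} and \ref{lempic}(ii) now give $L^2\cong K^{-\delta}$.

The group $\Gamma$ permutes the finitely many types, so by Lemma \ref{lempic}(ii) its orbits in $\Pic M$ are finite. The tensor product of the members of the orbit of an ample line bundle on $\Mbar$ is ample and invariant. For this bundle $\delta>0$, because conics are non-constant by \eqref{esplit}.
\end{proof}

We shall need one more fact when there are only two marked points.

\begin{lemma}\label{lemtwo}
If $m=2$, then $\cD_{a,j}$ is a subbundle of $T_M$ on all of $M$, and $d_{a,j+1}(\cD_{a,j})<0$.
\end{lemma}

\begin{proof}
We claim that $q_{a,j}(E)$ has finite automorphism group for every stable $E$. Using $\Gamma$, we may take $j=1$. Give the two-dimensional quotient $E^a_0/E^a_2$ the weight $1/(2r)$ and keep all the other weights. This does not alter $\pardeg E$, and it changes each $s(F)$ by at most $\frac12$. Since $m=2$, formula \eqref{es} shows that $s(F)$ is an integer, so $s(F)\ge1$. Thus $q_{a,1}(E)$ is stable for the new weights, and the claim follows.

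The relative tangent sequence of $q_{a,j}$ is therefore an exact sequence of vector bundles on all of $\cB^s$. So $\cD_{a,j}$ is a subbundle, and its class in $\Pic\cB$ is that of the relative tangent bundle $Q_{a,j}^{-1}\otimes Q_{a,j-1}$. By \eqref{edeg}, its degree on a conic of type $(a,j+1)$ is $-1$ if $r\ge3$ and $-2$ if $r=2$.
\end{proof}

\section{Stability of the tangent bundle}\label{sec3}

For a torsion-free sheaf $\cV$ on $M$, regard $c_1(\cV)$ as a Weil divisor class on $\Mbar$ and put
$$
\deg\cV=c_1(\cV)\cdot(-K)^{N-1},\qquad\mu(\cV)=\frac{\deg\cV}{\rk\cV}.
$$
Stability always refers to this slope. By Lemma \ref{lemcodim}, a vector bundle on $M$ is stable if and only if its reflexive extension to $\Mbar$ is stable. The group $\Gamma$ preserves $\mu$, and $\mu(T_M)>0$.

We use the following standard facts (see \cite{HL}, and \cite{BK} for normal varieties). Semistability is preserved by restriction to general complete intersections of large degree. Semistability and polystability are preserved by reflexive tensor products. Finally, let the {\em socle} of a vector bundle $\cV$ be the saturation of the sum of all its stable subsheaves of slope $\mu_{\max}(\cV)$. It is a non-zero direct sum of stable reflexive sheaves of this slope, and it is preserved by any action of $\Gamma$ on $\cV$ which lifts the action on $M$.

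\begin{definition}
A {\em positive foliation} is a non-zero saturated subsheaf $\cF\subset T_M$ which is closed under the Lie bracket and satisfies $\mu_{\min}(\cF)>0$.
\end{definition}

\begin{lemma}\label{lembracket}
A saturated subsheaf $\cF\subset T_M$ of slope $\mu_{\max}(T_M)$ is a positive foliation.
\end{lemma}

\begin{proof}
The sheaf $\cF$ is semistable of positive slope, and $\mu_{\max}(T_M/\cF)\le\mu(\cF)$. The bracket induces an $\cO_M$-linear map $\cF\otimes\cF\to T_M/\cF$. Modulo torsion its source is semistable of slope $2\mu(\cF)>\mu(\cF)$, so the map is zero.
\end{proof}

\begin{lemma}\label{lemcontain}
If $\cF\subset T_M$ is saturated and $d_{a,j}(\cF)>0$, then $\cD_{a,j}\subset\cF$.
\end{lemma}

\begin{proof}
Along a general conic $C$ of type $(a,j)$, the sheaf $\cF$ is a subbundle of $T_M$. If $\cF|_C$ did not contain $T_C$, then by \eqref{esplit} it would embed in a trivial bundle, and its degree would be at most $0$.
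\end{proof}

The next proof depends on the theorem of Bogomolov and McQuillan \cite{BM}, in the form given in \cite[Theorem 1]{KST}. Let $B$ be a complete curve in the smooth locus of a normal projective variety, and let $\cF$ be a foliation which is regular along $B$ and such that $\cF|_B$ is ample. Then the leaf through any point of $B$ is algebraic.

\begin{proposition}\label{propkey}
Let $\cF$ be a positive foliation. If, for some $a$, it contains $\cD_{a,j}$ for every $j$, then $\cF=T_M$.
\end{proposition}

\begin{proof}
A general complete intersection curve $B$ of large degree lies in the open subset of $M$ on which $\cF$ is a subbundle. We have $\mu_{\min}(\cF|_B)>0$, so $\cF|_B$ is ample. Hence the general leaf of $\cF$ is algebraic, and $\cF$ is tangent to the fibres of a rational map.

Suppose that $\cF\ne T_M$. Then there is a non-constant rational function $f$ which is constant on leaves. Its polar divisor $Z\subset M$ is non-zero, since $H^0(M,\cO_M)=\mathbb C$. A general conic of any type is not contained in $Z$, so
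$$
d_{b,i}(\cO(Z))\ge0\qquad\text{for all }b,i .
$$
A general conic of type $(a,j)$ avoids the indeterminacy locus of $f$, and $f$ takes a constant finite value on it. It therefore misses $Z$. This gives $\ell(\cO(Z))=0$. By Lemma \ref{lempic}(i), all the $d_{b,i}(\cO(Z))$ vanish, and by Lemma \ref{lempic}(ii), $\cO(Z)$ is trivial. This is impossible for a non-zero effective divisor, again because $H^0(M,\cO_M)=\mathbb C$.
\end{proof}

\begin{corollary}\label{corinv}
The only $\Gamma$-invariant positive foliation is $T_M$.
\end{corollary}

\begin{proof}
Let $\cF$ be such a foliation. By Proposition \ref{propinv}, we have $(\det\cF)^2\cong K^{-\delta}$, where $\delta=d_{a,j}(\cF)$ for all $a,j$. Since $\deg\cF>0$, we have $\delta>0$. Now apply Lemma \ref{lemcontain} and Proposition \ref{propkey}.
\end{proof}

\begin{theorem}\label{thm1}
Let $X$ be any smooth connected complex projective curve of genus $g\ge0$ with $m$ marked points, let $r\ge2$, and assume \eqref{hyp}. Then $T_M$ is stable with respect to the anticanonical polarization of $\Mbar$.
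\end{theorem}

\begin{proof}
The socle of $T_M$ is $\Gamma$-invariant, and it is a positive foliation by Lemma \ref{lembracket}. By Corollary \ref{corinv} it equals $T_M$. Hence
$$
T_M=\cF_1\oplus\dots\oplus\cF_n ,
$$
where the $\cF_i$ are stable vector bundles of the same slope. Every non-zero partial sum is a positive foliation. By \eqref{esplit}, the restriction of $T_M$ to a conic is $\cO(2)\oplus\cO^{\oplus(N-1)}$. So, for each type $(a,j)$, exactly one $\cF_i$ has $d_{a,j}(\cF_i)=2$. This summand contains $\cD_{a,j}$, and the others are trivial on the conics of that type. We must show that $n=1$.

Suppose first that $m\ge3$. Since $\deg\cF_i>0$, the bundle $\det\cF_i$ is non-trivial, so some $d_{a,j}(\cF_i)$ equals $2$. This has two consequences. First, the $\cF_i$ are pairwise non-isomorphic, so they are uniquely determined as subbundles and $\Gamma$ permutes them. Secondly, $\ell(\det\cF_i)>0$, so for every $a$ there is a $j$ with $d_{a,j}(\cF_i)=2$. The automorphism $\sigma_{12}$ preserves each type $(3,j)$, and therefore preserves each $\cF_i$. It also permutes the types $(1,j)$ transitively. Thus $\cF_1$ contains every $\cD_{1,j}$, and $\cF_1=T_M$ by Proposition \ref{propkey}.

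Now let $m=2$, and suppose that $n\ge2$. Put $\cF=\cF_1$ and $\cF'=\cF_2\oplus\dots\oplus\cF_n$. By Proposition \ref{propkey}, neither of these contains all the $\cD_{1,j}$. So there is a $j\in\mathbb Z/r$ with
$$
\cD:=\cD_{1,j}\subset\cF,\qquad\cD':=\cD_{1,j+1}\subset\cF' .
$$
Both are subbundles, by Lemma \ref{lemtwo}. The bracket induces an $\cO_M$-linear map
$$
\cF'\otimes\cD\longrightarrow T_M/(\cF'\oplus\cD)\cong\cF/\cD .
$$
On a conic of type $(1,j)$ the source is a sum of copies of $\cO(2)$ and the target is trivial. The map therefore vanishes, which means that $[\cF',\cD]\subset\cF'\oplus\cD$. As $\cF'$ is closed under the bracket, the rule
$$
\nabla_vw=[v,w]\bmod\cF'
$$
defines a partial connection along $\cF'$ on the line bundle $(\cF'\oplus\cD)/\cF'\cong\cD$. A conic $C'$ of type $(1,j+1)$ is tangent to $\cF'$. So $\cD|_{C'}$ carries a holomorphic connection and has degree $0$. This contradicts Lemma \ref{lemtwo}.
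\end{proof}

Taking $g=0$, $r=2$ and $m=2k+1$, and using the isomorphism of \cite{Ca}, we obtain

\begin{corollary}
For $k\ge2$, the variety of $(k-2)$-planes in a smooth complete intersection of two quadrics in $\PP^{2k}$ has stable tangent bundle for the anticanonical polarization.\qed
\end{corollary}

\section{Stability of associated bundles}\label{sec4}

We need two lemmas, both well known.

\begin{lemma}\label{lempi}
Every connected finite \'etale cover of $M$ is trivial.
\end{lemma}

\begin{proof}
The stack of ${\rm SL}(r)$-bundles on $X$ has the homotopy type of the classifying space of the gauge group ${\rm Map}(X,{\rm SU}(r))$ (see \cite{AB}). This group is connected, because ${\rm SU}(r)$ is $2$-connected. So the stack is simply connected. The same then holds for the flag bundle $\cB$, and for $\cB^s$ by Lemma \ref{lemcodim}. Since $\cB^s\to M$ is a gerbe, a connected cover of $M$ pulls back to a connected cover of $\cB^s$.
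\end{proof}

\begin{lemma}\label{lemlie}
Let $\mathfrak h\subset\mathfrak{gl}(V)$ be a Lie subalgebra which acts irreducibly and contains an idempotent of rank one. Then $\mathfrak h=\mathfrak{gl}(V)$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_0$ be the image and kernel of the idempotent. Its adjoint action gives a grading
$$
\mathfrak h={\rm Hom}(V_1,A)\oplus\mathfrak h_0\oplus{\rm Hom}(V_0/B,V_1),
$$
where $A$ and $B$ are subspaces of $V_0$, and $\mathfrak h_0$ preserves $V_1$, $V_0$, $A$ and $B$. The subspaces $V_1\oplus A$ and $B$ are $\mathfrak h$-invariant. Hence $A=V_0$ and $B=0$. The two outer summands and the idempotent then generate $\mathfrak{gl}(V)$.
\end{proof}

\begin{theorem}\label{thm2}
Assume \eqref{hyp}. For every irreducible representation of ${\rm GL}(N)$, the vector bundle associated with $T_M$ is stable. In particular this holds for $\Omega^k_M$ $(1\le k\le N)$ and for all symmetric powers of $T_M$.
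\end{theorem}

\begin{proof}
We use the Tannakian description of holonomy from \cite{BK}. Let $\mathcal T$ be the full category of vector bundles on $M$ which are direct summands of finite direct sums of tensor powers of $\End T_M$. By Theorem \ref{thm1}, its objects are polystable of slope $0$. So $\mathcal T$ is a semisimple Tannakian category, with fibre functor given by a point $x\in M$. Let $H$ be its group and put $V=T_xM$.

The group $H$ is reductive and acts faithfully by automorphisms of the algebra $\End V$, so $H\subset{\rm PGL}(V)$. The inclusion of $\mathcal T$ in the category of vector bundles on $M$ defines a principal $H$-bundle $P$ (see \cite[Theorem 3.2]{DM}). It is a reduction of structure group of the projective bundle of $T_M$. The global sections of the bundle associated with an $H$-module are the invariants of that module. Applying this to the module of functions on $H/H^0$, we see that the finite \'etale cover $P/H^0$ of $M$ is connected. So $H$ is connected, by Lemma \ref{lempi}.

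Let $\mathfrak h\subset\mathfrak{gl}(V)$ be the Lie algebra of the inverse image of $H$. Since $T_M$ is simple and $H$ is connected and reductive, $\mathfrak h$ acts irreducibly on $V$. By Grothendieck's theorem \cite{Gr}, the restriction of $P$ to a conic is induced from $\cO(1)$ by a cocharacter of $H$. By \eqref{esplit}, this cocharacter is conjugate in ${\rm PGL}(V)$ to $t\mapsto{\rm diag}(t^2,1,\dots,1)$. Thus $\mathfrak h$ contains an idempotent of rank one, and Lemma \ref{lemlie} gives $H={\rm PGL}(V)$.

Now let $\mathcal W$ be the bundle associated with an irreducible representation $W$. It is a direct summand of some $T_M^{\otimes k}\otimes\Omega_M^{\otimes l}$, so it is polystable and $\End\mathcal W$ belongs to $\mathcal T$. We have
$$
H^0(M,\End\mathcal W)=(\End W)^H=\mathbb C .
$$
A simple polystable bundle is stable.
\end{proof}

\section{Stability of the canonical extension}\label{sec5}

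We realize the canonical extension as the Atiyah sequence
\begin{equation}\label{eat}
0\longrightarrow\cO_M\longrightarrow\cA\longrightarrow T_M\longrightarrow0 ,
\end{equation}
where $\cA$ is the sheaf of differential operators of order at most one on $K^{-1}$. The group $\Gamma$ acts on this sequence, and the map $\cA\to T_M$ takes commutators to Lie brackets. We have $\mu(\cA)=\deg T_M/(N+1)>0$.

On a conic $C$, the inverse image $\cA_C$ of $T_C$ in $\cA|_C$ is the Atiyah algebra of $K^{-1}|_C\cong\cO_C(2)$. It is the non-split extension of $\cO_C(2)$ by $\cO_C$. So \eqref{esplit} gives
\begin{equation}\label{eatC}
0\longrightarrow\cA_C\cong\cO_C(1)^{\oplus2}\longrightarrow\cA|_C\longrightarrow\cO_C^{\oplus(N-1)}\longrightarrow0 .
\end{equation}
In particular \eqref{eat} does not split.

\begin{lemma}\label{lemimage}
Let $\cG\subset\cA$ be a saturated subsheaf of slope $\mu_{\max}(\cA)$. Then the saturation $\cF$ of its image in $T_M$ is a positive foliation.
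\end{lemma}

\begin{proof}
The commutator induces an $\cO_M$-linear map $\cG\otimes\cG\to\cA/\cG$, which vanishes for the same reason as in Lemma \ref{lembracket}. Hence $\cF$ is closed under the bracket. Since $\cG$ is semistable of positive slope, it is not contained in $\cO_M$, so $\cF\ne0$. Every non-zero torsion-free quotient of $\cF$ contains a quotient of $\cG$ of the same rank, and therefore has positive slope.
\end{proof}

\begin{theorem}\label{thm3}
Assume \eqref{hyp}. Then the canonical extension of $T_M$ is stable.
\end{theorem}

\begin{proof}
Let $\cG$ be the socle of $\cA$. It is $\Gamma$-invariant, so by Lemma \ref{lemimage} and Corollary \ref{corinv} the map $\cG\to T_M$ is generically surjective.

Suppose that $\rk\cG=N$. Then $\det\cG\cong K^{-1}(-Z)$, where $Z$ is the divisor on which this map degenerates. If $Z=0$, the map is an isomorphism, since both sheaves are reflexive; this would split \eqref{eat}. So $Z\ne0$ and $\deg\cG<\deg T_M$. By Proposition \ref{propinv}, $\deg\cG$ is an integer multiple of $\frac12\deg T_M$. Since $N\ge2$, we get
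$$
\mu(\cG)\le\frac{\deg T_M}{2N}<\frac{\deg T_M}{N+1}=\mu(\cA),
$$
which is absurd. Hence $\cG=\cA$, and $\cA$ is polystable.

Suppose now that $\cA=\cA_1\oplus\cA_2$ with both summands non-zero. If $\cO_M\subset\cA_1$, then $T_M\cong(\cA_1/\cO_M)\oplus\cA_2$. Theorem \ref{thm1} forces $\cA_1=\cO_M$, which contradicts $\mu(\cA_1)=\mu(\cA)>0$. The same applies to $\cA_2$. So each $\cA_i$ meets $\cO_M$ trivially at the general point of $M$.

Let $C$ be a general conic of any type. By \eqref{eatC}, the subbundle $\cA_C$ is the first term of the Harder--Narasimhan filtration of $\cA|_C$. It is therefore the direct sum of its intersections with $\cA_1|_C$ and $\cA_2|_C$. It contains $\cO_C$, which lies in neither summand, so both intersections are non-zero and both map non-trivially to $T_C$. Consequently the positive foliation attached to each $\cA_i$ by Lemma \ref{lemimage} contains all the $\cD_{a,j}$. By Proposition \ref{propkey}, $\rk\cA_i\ge N$ for $i=1,2$. This gives $2N\le N+1$, contrary to $N\ge2$.
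\end{proof}

\begin{corollary}\label{corMY}
Suppose in addition that $\Mbar\setminus M$ has codimension at least $3$, as is the case when $(r-1)(2g-2+m)\ge5$. Then
$$
\bigl(2(N+1)\,c_2(M)-N\,c_1(M)^2\bigr)\cdot c_1(M)^{N-2}\ge0 .
$$
\end{corollary}

\begin{proof}
A general complete intersection surface of large degree is smooth and lies in $M$, and the restriction of $\cA$ to it is semistable. The bundle $\cA$ has rank $N+1$ and the same Chern classes as $T_M$. The assertion is Bogomolov's inequality for this restriction.
\end{proof}

\end{document}
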